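\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transforms of centered random walks]{Unbounded Riesz transforms for centered random walks and the failure of Kato's square root estimate on a Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on Riesz transforms of non-symmetric random walks on groups. First, we construct a finitely generated elementary amenable group and a centered, finitely supported random walk on it whose Riesz transform is unbounded on $\ell^2$, and indeed on every $\ell^p$, $1\le p<\infty$. The walk can be taken arbitrarily close to a symmetric one. Thus Alexopoulos' theorem for groups of polynomial growth does not extend to all groups, and Kato's square root estimate can fail for a convolution operator. Second, we show that on any group the Riesz transform regularized at level $\lambda$ has $\ell^2$ norm $O(\log^{1/2}(1/\lambda))$, and that the exponent $1/2$ is optimal for centered walks. The counterexample comes from counting the ladder points of a Cauchy walk with drift.
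\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

This paper concerns Riesz transforms of random walks that are not reversible. Let $G$ be a finitely generated group, and let $\mu$ be a probability measure on $G$ whose support is finite and generates $G$. Whenever $G$ acts on a countable set $X$, we put
$$
Pf(x)=\sum_{s\in G}\mu(s)f(sx),\qquad L=I-P,\qquad
\|\nabla f\|_p^p=\frac12\sum_{s\in G}\mu(s)\|f\circ s-f\|_{\ell^p(X)}^p .
$$
The case of main interest is $X=G$, with the action by left multiplication. Any other finite generating set gives an equivalent gradient norm. The operators $L^{1/2}$ and $(\lambda+L)^{-1/2}$, $\lambda>0$, are defined by their binomial series in $P$, which converge absolutely. The \emph{Riesz inequality} and its reverse are the estimates
\begin{align}
\|\nabla f\|_p&\le C\|L^{1/2}f\|_p,\tag{$R_p$}\\
\|L^{1/2}f\|_p&\le C\|\nabla f\|_p,\tag{$RR_p$}
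\end{align}
for finitely supported $f$ on $G$. The first says that the Riesz transform $\nabla L^{-1/2}$ is bounded on $\ell^p(G)$.

When $\mu$ is symmetric, the two sides are equal for $p=2$. The theory for other $p$ starts from this identity; see \cite{HS,D1} for groups of polynomial growth and \cite{CCH} for graphs. When $\mu$ is not symmetric, all that remains is
\begin{equation}\label{form}
\|\nabla f\|_2^2=\re\langle Lf,f\rangle .
\end{equation}
The case $p=2$ then becomes an instance of Kato's square root problem \cite{Ka}. That problem has a positive answer for divergence form elliptic operators on $\mathbb R^n$ \cite{AHLMT}, and a negative answer for abstract sectorial forms \cite{Mc1}.

A drift is an obvious obstruction: $(RR_2)$ fails for a biased walk on $\Z$. One therefore assumes that $\mu$ is \emph{centered}, that is,
$$
\sum_{s\in G}\mu(s)\chi(s)=0\quad\text{for every homomorphism }\chi:G\to\mathbb R .
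$$
Alexopoulos \cite{Al} proved that on a group of polynomial growth the Riesz transform of a centered walk is bounded on $\ell^p$ for $1<p<\infty$. At the other extreme, on a non-amenable group $\|\nabla f\|_2\approx\|f\|_2\approx\|L^{1/2}f\|_2$ by Kesten's theorem. On arbitrary groups, centered walks are known to behave in many respects like symmetric ones. Dungey established analyticity, Davies--Gaffney estimates and Gaussian bounds \cite{D2}, and the vertical Littlewood--Paley--Stein inequality for $1<p\le2$ \cite{D3}. Mathieu \cite{Ma} obtained Carne--Varopoulos bounds under a related centering condition. To our knowledge it has remained open, even for $p=2$, whether the Riesz inequality holds for all centered walks. We show that it does not.

To measure the failure, let
$$
K_{p,X}(\lambda)=\sup\bigl\{\|\nabla(\lambda+L)^{-1/2}f\|_p:\ \|f\|_{\ell^p(X)}\le1\bigr\},\qquad\lambda>0 .
$$
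Our group is generated by a set $\Sigma=\{h,v,r_1,r_2,r_3\}$ of five explicit permutations. The measures are
\begin{equation}\label{mu}
\mu_\kappa=\frac1{10+\kappa}\Bigl(\sum_{s\in\Sigma}(\delta_s+\delta_{s^{-1}})+\kappa\,\delta_\tau\Bigr),\qquad \tau=hvh^{-1}v^{-1},\quad\kappa>0 .
\end{equation}
They are centered because $\tau$ is a commutator, and they tend to a symmetric measure as $\kappa\to0$.

\begin{theorem}[Main Result 1]\label{main}
There are a countable set $X$ and five permutations $h,v,r_1,r_2,r_3$ of $X$ with the following properties. The group $G$ that they generate is elementary amenable. For every $\kappa>0$ and every $0<\gamma<\frac1\pi\arctan\kappa$ there is $c>0$ such that the walk driven by $\mu_\kappa$ satisfies
$$
K_{2,X}(\lambda)\ge c\,\bigl(\log(1/\lambda)\bigr)^{\gamma}
$$
for all sufficiently small $\lambda>0$.
\end{theorem}

Amenability lets us pass from $X$ to the group itself. Write $\check\mu(s)=\mu(s^{-1})$.

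\begin{theorem}[Failure of the Riesz inequalities on a Cayley graph]\label{cayley}
Let $G$, $\kappa$ and $\gamma$ be as in Theorem \ref{main}, and let $1\le p<\infty$.
\begin{itemize}
\item[(a)] For $\mu_\kappa$ we have $K_{p,G}(\lambda)\ge c\,(\log(1/\lambda))^\gamma$ for some $c>0$ and all small $\lambda$.
\item[(b)] The inequality $(R_p)$ fails for $\mu_\kappa$, and $(RR_p)$ fails for $\check\mu_\kappa$.
\item[(c)] Both inequalities fail for the centered measure $\frac12(\mu_\kappa\otimes\delta_e+\delta_e\otimes\check\mu_\kappa)$ on $G\times G$.
\end{itemize}
\end{theorem}

Adding mass at the identity only multiplies $L$ by a constant, so the examples may be taken lazy. As $\kappa\to\infty$, the exponent $\frac1\pi\arctan\kappa$ tends to $\frac12$. Our last result shows that no example can do worse.

\begin{theorem}[Main Result 2]\label{upper}
There is an absolute constant $C$ such that, for every group, every measure $\mu$ as above and every action on a countable set $X$,
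$$
K_{2,X}(\lambda)\le C\bigl(\log(1/\lambda)\bigr)^{1/2},\qquad0<\lambda\le\tfrac12 .
$$
\end{theorem}

The closest antecedent of our construction is McIntosh's abstract counterexample \cite{Mc1}, which combines a lacunary diagonal operator with a Toeplitz matrix whose symbol has a jump. The difficulty is to produce both ingredients from a single finitely supported probability measure on an amenable group. For the diagonal operator we attach finite ``rooms'' of rapidly increasing size along the edge of a half-plane, as in the classical rooms-and-passages domains. For the Toeplitz matrix we use the trace of the walk on that edge, which is asymptotically a Cauchy process, as in Spitzer \cite{Sp}. The commutator $\tau$ adds a drift of exactly the same order. Permutation groups that are governed by a simpler action at infinity go back to Neumann \cite{Ne} and Houghton \cite{Ho}. The passage to $\ell^p(G)$ is the transference argument of Herz \cite{He} and Coifman--Weiss \cite{CW}. For a recent use of non-invariant operators to disprove Riesz bounds on groups, in the symmetric case with $p>2$, see \cite{MWZ}.

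Norms without a subscript are $\ell^2$ norms or operator norms on $\ell^2$. We write $a\lesssim b$ when $a\le Cb$. The constant may depend on $\kappa$ and on the exponents under discussion, but never on $\lambda$, on a function, or on the index of a room.

\section{Applications of the Main Theorem: Proof of Theorem \ref{cayley}}

\subsection{Transference}

For $a\in\ell^1(G)$ and a function $f$ on a $G$-set, put $T_af=\sum_sa(s)\,f\circ s$. Each of the operators $L^{1/2}$, $f\mapsto f\circ s-f$ and $(\lambda+L)^{-1/2}$, and any product of them, has this form, with a kernel $a$ that does not depend on the $G$-set. We include the proof of the following classical fact.

\begin{lemma}\label{transfer}
Let $G$ be a countable amenable group acting on a countable set $X$, and let $1\le p<\infty$. Let $(a_i)$ and $(b_j)$ be finite families in $\ell^1(G)$. Suppose that
$$
\sum_i\|T_{a_i}f\|_{\ell^p(G)}^p\le\sum_j\|T_{b_j}f\|_{\ell^p(G)}^p
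$$
for all finitely supported $f$. Then
$$
\sum_i\|T_{a_i}u\|_{\ell^2(X)}^p\le\sum_j\|T_{b_j}u\|_{\ell^2(X)}^p,\qquad u\in\ell^2(X).
$$
\end{lemma}

\begin{proof}
Let $(\omega_x)_{x\in X}$ be independent complex Gaussians, normalized so that $\Gamma(u)=\sum_x\omega_xu(x)$ satisfies $\E|\Gamma(u)|^p=\|u\|^p$. For a finite set $\Phi\subset G$, define a random function on $G$ by $f(g)=\chi_\Phi(g)\Gamma(u\circ g)$. Then
$$
T_af(g)-\chi_\Phi(g)\Gamma\bigl((T_au)\circ g\bigr)=\sum_sa(s)\bigl(\chi_\Phi(sg)-\chi_\Phi(g)\bigr)\Gamma(u\circ sg).
$$
By Minkowski's inequality,
$$
\Bigl|\bigl(\E\|T_af\|_p^p\bigr)^{1/p}-|\Phi|^{1/p}\|T_au\|\Bigr|\le\|u\|\sum_s|a(s)|\,|s^{-1}\Phi\,\triangle\,\Phi|^{1/p}.
$$
Along a F\o lner sequence the right side is $o(|\Phi|^{1/p})$, by dominated convergence. Hence $|\Phi|^{-1}\E\|T_af\|_p^p\to\|T_au\|^p$. Apply the hypothesis to $f$, take expectations and pass to the limit.
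\end{proof}

\subsection{Proof of Theorem \ref{cayley}}

Since $\mu_\kappa$ has finite support, Lemma \ref{transfer} gives $K_{2,X}(\lambda)\lesssim K_{p,G}(\lambda)$. So (a) follows from Theorem \ref{main}.

Suppose that $(R_p)$ holds for $\mu_\kappa$. By Lemma \ref{transfer},
\begin{equation}\label{RX}
\|\nabla u\|\lesssim\|L^{1/2}u\|,\qquad u\in\ell^2(X).
\end{equation}
Von Neumann's inequality for the contraction $P$ gives $\|L^{1/2}(\lambda+L)^{-1/2}\|\le1$. Thus \eqref{RX} makes $K_{2,X}(\lambda)$ bounded, contrary to Theorem \ref{main}.

Suppose instead that $(RR_p)$ holds for $\check\mu_\kappa$. On $\ell^2(X)$ this measure corresponds to the operator $L^*$, and it has the same norm $\|\nabla u\|$. So Lemma \ref{transfer} gives $\|(L^*)^{1/2}u\|\lesssim\|\nabla u\|$. By \eqref{form},
$$
\|\nabla u\|^2=\re\langle L^{1/2}u,(L^*)^{1/2}u\rangle\lesssim\|L^{1/2}u\|\,\|\nabla u\|,
$$
which is \eqref{RX} again. This proves (b).

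For (c), let the amenable group $G\times G$ act on $X$ through its first factor. The given measure then produces the operator $\frac12L$, and $(R_p)$ would imply \eqref{RX}. Through the second factor it produces $\frac12L^*$, and $(RR_p)$ would imply \eqref{RX}. \qed

\section{The Beginning of the Proof of Theorem \ref{main}: Rooms and Generators}

\subsection{The set $X$ and its permutations}

Start with the plane $\Z^2$. Its \emph{axis} consists of the points $o_x=(x,0)$, $x\in\Z$. For each $j\ge1$ take the discrete torus
$$
R_j=(\Z/j!\,\Z)^3,\qquad M_j=|R_j|=(j!)^3,
$$
and glue its origin to $o_j$. We call $R_j$ a \emph{room}, and we let $X$ be the resulting set. For $j\le0$ we put $R_j=\{o_j\}$ and $M_j=1$. The \emph{abscissa} of $(x,y)\in\Z^2$ is $x$, and that of a point of $R_j$ is $j$.

The generators are as follows. Each one fixes all points not mentioned.
\begin{itemize}
\item $v(x,y)=(x,y+1)$ for $(x,y)\in\Z^2$.
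\item $h(x,y)=(x+1,y)$ for $(x,y)\in\Z^2$ with $y\ge0$.
\item $r_i$ translates every room by the $i$th coordinate vector, $i=1,2,3$.
\end{itemize}
The permutation $vhv^{-1}$ shifts the rows $y\ge1$. Consequently $\tau=hvh^{-1}v^{-1}$ sends $o_x$ to $o_{x+1}$ and fixes every point off the axis.

\begin{remark}
The walk on $X$ therefore has a drift along the axis, although $\mu_\kappa$ is centered. The drift points towards the larger rooms.
\end{remark}

\subsection{Amenability}

Recall that the class of elementary amenable groups contains the abelian groups and the locally finite groups. It is closed under subgroups, quotients and extensions. A permutation is \emph{finitary} if it moves only finitely many points. Every group of finitary permutations is locally finite.

\begin{lemma}\label{amen}
The group $G=\langle h,v,r_1,r_2,r_3\rangle$ is elementary amenable.
\end{lemma}

\begin{proof}
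We compare $X$ with two models. The first is $X_-=\Z^2$, with no rooms. The second, $X_+$, is $\Z^2$ with a copy of $\Z^3$ glued by its origin to every point of the axis. The rules above define actions of the free group $F$ on $\Sigma$ on $X_-$ and on $X_+$. Let $G_-$ and $G_+$ be the resulting permutation groups.

\emph{Step 1: $G_\pm$ are elementary amenable.} Write $X_\pm=\Z\times Y_\pm$, where the first coordinate is the abscissa. Here $Y_-=\Z$, and $Y_+$ is the union of $\Z$ and $\Z^3$ with their origins identified. Every generator, and hence every element of $G_\pm$, has the form
$$
(x,y)\mapsto(x+a(y),\pi(y)),
$$
with $a:Y_\pm\to\Z$ and $\pi$ a permutation of $Y_\pm$. The map that sends an element to $\pi$ is a homomorphism with abelian kernel. Its image is generated by the permutations of $Y_\pm$ induced by $v,r_1,r_2,r_3$. The $r_i$ commute with each other. The supports of $v$ and $r_i$ in $Y_\pm$ share at most one point, so their commutator is finitary. Hence the image is abelian modulo its normal subgroup of finitary permutations.

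\emph{Step 2: a word that is trivial in $G_-$ and in $G_+$ is finitary on $X$.} Let the word have length $l$, and follow the trajectory of a point $z\in X$ as the letters are applied. Distances refer to the graph on $X$ defined by $\Sigma$.

Suppose first that $z$ is at distance greater than $l$ from the axis, so that the trajectory avoids the axis. If $z\in\Z^2$, the trajectory is the same as in $X_-$, and $z$ is fixed. If $z$ lies in a room, it is translated by the vector of exponent sums of $r_1,r_2,r_3$. This vector is zero, because the word fixes the distant points of the rooms of $X_+$.

Suppose next that $z$ is within distance $l$ of the axis. If its abscissa is at most $-l$, the trajectory is again the same as in $X_-$. Choose $j_0$ with $j_0!\ge4l+2$. If the abscissa of $z$ is at least $j_0+l$, the trajectory stays among the points that have abscissa at least $j_0$ and lie within distance $2l$ of the axis. As a labelled graph, this region is identical to the corresponding region of $X_+$. So $z$ is fixed in both cases. Only finitely many points $z$ remain.

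\emph{Step 3.} Let $N$ be the kernel of $F\to G_-\times G_+$. By Step 2, its image in $G$ is a locally finite normal subgroup. The quotient of $G$ by this subgroup is a quotient of $F/N$, which embeds in $G_-\times G_+$. Step 1 completes the proof.
\end{proof}

\section{Reduction to a Square Function}

\subsection{A quadratic estimate}

Let $B$ be a bounded Hilbert space operator with $\re\langle Bu,u\rangle\ge\lambda\|u\|^2$, where $\lambda>0$. Von Neumann's inequality \cite{vN}, in its half-plane form, states that
\begin{equation}\label{vn}
\|\phi(B)\|\le\sup_{\re z\ge\lambda}|\phi(z)|
\end{equation}
for every bounded holomorphic function $\phi$ on $\{\re z>0\}$. We need the following standard consequence; compare \cite{Mc2}.

\begin{lemma}\label{square}
Let $\psi$ be holomorphic on $\{\re z>0\}$ with $|\psi(z)|\le\min(|z|,|z|^{-1})^{1/2}$. Let $\alpha_k>0$ satisfy $\alpha_{k+1}\le\alpha_k/2$. Then
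$$
\sum_k\|\psi(B/\alpha_k)u\|^2\le49\|u\|^2,\qquad
\int_0^\infty\|\psi(B/\alpha)u\|^2\,\frac{d\alpha}{\alpha}\le49\|u\|^2 .
$$
\end{lemma}

\begin{proof}
For every choice of signs, a finite sum $\sum_k\pm\psi(z/\alpha_k)$ is bounded in modulus by $2/(1-2^{-1/2})<7$. Apply \eqref{vn} and average over the signs to get the first inequality. For the second, take $\alpha_k=\beta2^{-k}$, $k\in\Z$, and integrate over $1\le\beta\le2$ against $d\beta/\beta$.
\end{proof}

\subsection{Three estimates}

Fix $\kappa>0$. It is convenient to work on $\ell^2(X)$ with $A=(10+\kappa)L$. Its energy is
$$
\En(u)=\re\langle Au,u\rangle=\sum_{s\in\Sigma}\|u\circ s-u\|^2+\frac\kappa2\|u\circ\tau-u\|^2 .
$$
Put
$$
K(\lambda)=\sup_{\|u\|\le1}\En\bigl((\lambda+A)^{-1/2}u\bigr)^{1/2}.
$$
Then $K_{2,X}(\lambda)=K((10+\kappa)\lambda)$, so it suffices to bound $K$ from below.

Let $(Z_t)_{t\ge0}$ be the continuous time Markov chain on $X$ with generator $-A$. It applies each of $h^{\pm1},v^{\pm1},r_i^{\pm1}$ at rate $1$, and it applies $\tau$ at rate $\kappa$. For $\alpha>0$,
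\begin{equation}\label{res}
(\alpha+A)^{-1}u(z)=\E_z\int_0^\infty e^{-\alpha t}u(Z_t)\,dt .
\end{equation}
Let $\sigma_k$ be the first time at which $Z_t=o_k$. We also set
$$
\varphi_n=\sum_{x=1}^n\chi_{\{o_x\}},\qquad b=4+\kappa,\qquad\rho_\kappa=\frac12+\frac1\pi\arctan\kappa .
$$
Thus $\varphi_n$ is our test function, and $b$ is the rate at which the chain leaves $R_j$ while it sits at $o_j$.

\begin{prop}\label{dual}
If $n\ge1$ and $\lambda\ge1/M_{n+1}$, then for all $u\in\ell^2(X)$
$$
|\langle u,\varphi_n\rangle|^2\lesssim n^2\log(n+1)\,\bigl(\lambda\|u\|^2+\En(u)\bigr).
$$
\end{prop}

\begin{prop}\label{room}
If $k\ge1$ and $0<\alpha\le2/M_k$, then
$$
\E_{o_k}\int_0^\infty e^{-\alpha t}\chi_{R_k}(Z_t)\,dt\gtrsim M_k .
$$
\end{prop}

\begin{prop}\label{hit}
Let $0<\rho<\rho_\kappa$. There is $k_0$ such that, if $k\ge k_0$ and $0<\alpha\le2/M_k$, then
$$
\sum_{x=1}^k\E_{o_x}e^{-\alpha\sigma_k}\gtrsim k^\rho .
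$$
\end{prop}

\subsection{Deduction of Theorem \ref{main}}

Choose $\rho$ with $\frac12+\gamma<\rho<\rho_\kappa$. Given a small $\lambda$, choose $n$ with
$$
1/M_{n+1}\le\lambda\le1/M_n .
$$
We may assume that $n\ge2k_0$. Put $B=\lambda+A^*$ and $A_0=(A+A^*)/2$. We estimate $\|B^{-1/2}\varphi_n\|$ from above and from below.

By \eqref{vn} we have $\lambda\|(\lambda+A)^{-1/2}\|^2\le1$, and therefore
$$
\|(\lambda+A_0)^{1/2}(\lambda+A)^{-1/2}\|^2\le1+K(\lambda)^2 .
$$
The adjoint of this operator is $B^{-1/2}(\lambda+A_0)^{1/2}$. Proposition \ref{dual} says that $\|(\lambda+A_0)^{-1/2}\varphi_n\|^2\lesssim n^2\log(n+1)$. Hence
\begin{equation}\label{above}
\|B^{-1/2}\varphi_n\|^2\lesssim\bigl(1+K(\lambda)^2\bigr)\,n^2\log(n+1).
\end{equation}

For the lower bound, let $\alpha_k=1/M_k$ and $w_k=(\alpha_k+B)^{-1}\varphi_n$ for $1\le k\le n$. Apply Lemma \ref{square} with $\psi(z)=z^{1/2}/(1+z)$ and $u=B^{-1/2}\varphi_n$. This gives
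\begin{equation}\label{sq}
\sum_{k=1}^n\alpha_k\|w_k\|^2\le49\|B^{-1/2}\varphi_n\|^2 .
\end{equation}
Let $k_0\le k\le n$ and $\alpha=\alpha_k+\lambda$, so that $\alpha\le2/M_k$. By \eqref{res}, the strong Markov property at $\sigma_k$, and Propositions \ref{room} and \ref{hit},
\begin{align*}
\langle w_k,\chi_{R_k}\rangle&=\sum_{x=1}^n\E_{o_x}\int_0^\infty e^{-\alpha t}\chi_{R_k}(Z_t)\,dt\\
&\ge\Bigl(\sum_{x=1}^k\E_{o_x}e^{-\alpha\sigma_k}\Bigr)\,\E_{o_k}\int_0^\infty e^{-\alpha t}\chi_{R_k}(Z_t)\,dt\gtrsim k^\rho M_k .
\end{align*}
By the Cauchy--Schwarz inequality,
$$
\alpha_k\|w_k\|^2\ge M_k^{-2}\langle w_k,\chi_{R_k}\rangle^2\gtrsim k^{2\rho}.
$$
Summing in \eqref{sq}, we obtain $\|B^{-1/2}\varphi_n\|^2\gtrsim n^{1+2\rho}$. Comparison with \eqref{above} yields
$$
1+K(\lambda)^2\gtrsim\frac{n^{2\rho-1}}{\log(n+1)} .
$$
Finally, $\log(1/\lambda)\le\log M_{n+1}\le3(n+1)\log(n+1)$ and $2\rho-1>2\gamma>0$. So $K(\lambda)\gtrsim(\log(1/\lambda))^\gamma$ for small $\lambda$. Together with Lemma \ref{amen}, this proves Theorem \ref{main}, once the three propositions are established.

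\bigskip

\noindent{\bf Plan of the Proof:} Propositions \ref{dual} and \ref{room} are insensitive to the direction of the drift. They rest on elementary Fourier analysis in the rooms and in the half-plane, and they are proved in Sections \ref{s:dual} and \ref{s:room}. The asymmetry is used only in Proposition \ref{hit}, proved in Section \ref{s:hit}, where it raises the exponent $\rho$ above $\frac12$.

\section{The Dual Norm: Controlling the Test Function}\label{s:dual}

On $R_j$, the operator $\Delta u=\sum_{i=1}^3(2u-u\circ r_i-u\circ r_i^{-1})$ is diagonalized by the characters. With $m=j!$, its eigenvalues are
$$
\nu_\xi=\sum_{i=1}^34\sin^2(\pi\xi_i/m)\ge16|\xi|^2/m^2,\qquad\xi\in\Z^3\cap(-m/2,m/2]^3 .
$$
Since $\sum_{0<|\xi|\le m}|\xi|^{-2}\lesssim m$ in dimension three, there is an absolute constant $C_0$ with
\begin{equation}\label{green}
\frac1{M_j}\sum_{\xi\ne0}\frac1{\nu_\xi}\le C_0 .
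\end{equation}

\begin{proof}[Proof of Proposition \ref{dual}]
Let $\bar u$ be the mean of $u$ over $R_{n+1}$. Expanding in characters and using \eqref{green} with the Cauchy--Schwarz inequality, we get $|u(o_{n+1})-\bar u|^2\le C_0\En(u)$. Also $|\bar u|^2\le\|u\|^2/M_{n+1}\le\lambda\|u\|^2$. Hence
\begin{equation}\label{anchor}
|u(o_{n+1})|^2\lesssim\lambda\|u\|^2+\En(u).
\end{equation}

Next we use the upper half-plane. For $y\ge0$ let $a_y(\theta)=\sum_xu(x,y)e^{-ix\theta}$, and let $\beta(\theta)=2|\sin(\theta/2)|$. For almost every $\theta$ the sequence $(a_y)$ is square summable, and telescoping gives
$$
|a_0|^2\le2\Bigl(\sum_{y\ge0}|a_{y+1}-a_y|^2\Bigr)^{1/2}\Bigl(\sum_{y\ge0}|a_y|^2\Bigr)^{1/2}.
$$
It follows that $\beta|a_0|^2\le\sum_{y\ge0}\bigl(|a_{y+1}-a_y|^2+\beta^2|a_y|^2\bigr)$. By Plancherel's theorem,
$$
\frac1{2\pi}\int_{-\pi}^\pi\beta|a_0|^2\,d\theta\le\|u\circ v-u\|^2+\|u\circ h-u\|^2\le\En(u).
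$$
So for $1\le x\le n$,
$$
|u(o_x)-u(o_{n+1})|^2\le\frac{\En(u)}{2\pi}\int_{-\pi}^\pi\frac{|e^{i(n+1-x)\theta}-1|^2}{\beta(\theta)}\,d\theta\lesssim\log(n+1)\,\En(u).
$$
Combine this with \eqref{anchor}, take square roots and sum over $x$.
\end{proof}

\section{Inside One Room: Controlling the Occupation Time}\label{s:room}

Start the chain at $o_j$, and let $D_j$ be the first time at which it leaves $R_j$. Up to that time it moves as the walk $(Y_t)$ on $R_j$ with generator $-\Delta$, and it exits at rate $b$ while $Y_t=o_j$. Thus
\begin{equation}\label{fk}
\Pb(D_j>t)=\E e^{-b\ell_t},\qquad\text{where }\ \ell_t=\int_0^t\chi_{\{o_j\}}(Y_{t'})\,dt' .
\end{equation}

\begin{proof}[Proof of Proposition \ref{room}]
Take $j=k$. By \eqref{green}, for $t\le M_k$,
$$
\E\ell_t=\frac1{M_k}\sum_\xi\int_0^te^{-t'\nu_\xi}\,dt'\le1+C_0 .
$$
By \eqref{fk} and Jensen's inequality, $\Pb(D_k>t)\ge e^{-b(1+C_0)}$ for these $t$. The quantity to be estimated is therefore at least
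$$
\int_0^{M_k}e^{-\alpha t}\,\Pb(D_k>t)\,dt\ge e^{-2-b(1+C_0)}M_k .\qedhere
$$
\end{proof}

We will also need the mean exit time.

\begin{lemma}\label{exit}
For every $j\in\Z$ we have $\E D_j=M_j/b$.
\end{lemma}

\begin{proof}
The mean exit time $\phi(z)$ from a point $z\in R_j$ is finite and satisfies $\Delta\phi+b\,\phi\,\chi_{\{o_j\}}=1$ on $R_j$. Summing over $R_j$ gives $b\,\phi(o_j)=M_j$.
\end{proof}

\section{Along the Axis: Controlling the Hitting Times}\label{s:hit}

\subsection{The trace walk}

Start the chain on the axis and divide its path into \emph{steps}. A step that begins at $o_x$ first waits for the exit from $R_x$. It ends as soon as the chain is again on the axis. If the exit is made by $h$, $h^{-1}$ or $\tau$, the step ends at once. If it is made by $v$ or $v^{-1}$, the step continues with an excursion in the open upper or lower half-plane.

The exit is made by each of $h^{\pm1},v^{\pm1}$ with probability $1/b$, and by $\tau$ with probability $\kappa/b$, whatever the room. The excursions do not meet the rooms. Hence the changes of abscissa in successive steps are independent and identically distributed, with a law that does not depend on the starting point. Let $S_m$ be the sum of the first $m$ of them, with $S_0=0$.

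During an excursion the height is a simple random walk that jumps at rate $1$ in each direction. The duration $D$ of the excursion is therefore almost surely finite. By conditioning on the first jump, $\zeta(\alpha)=\E e^{-\alpha D}$ satisfies $(2+\alpha)\zeta=1+\zeta^2$. Equivalently,
\begin{equation}\label{zeta}
1-\zeta(\alpha)=\sqrt{\alpha\,\zeta(\alpha)} .
\end{equation}

\begin{lemma}\label{cauchy}
As $m\to\infty$, the variable $bS_m/m$ converges in law to $\kappa+\mathcal C$, where $\mathcal C$ is a standard Cauchy variable.
\end{lemma}

\begin{proof}
During a lower excursion the abscissa does not change. During an upper excursion it performs a simple random walk with rate $1$ in each direction, independent of the height. The resulting displacement has characteristic function $\zeta(2-2\cos\theta)$. So by \eqref{zeta}, as $\theta\to0$,
\begin{align*}
b\bigl(1-\E e^{i\theta S_1}\bigr)&=(2-2\cos\theta)+\kappa(1-e^{i\theta})+1-\zeta(2-2\cos\theta)\\
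&=|\theta|-i\kappa\theta+o(|\theta|).
\end{align*}
It follows that $\E e^{i\theta bS_m/m}\to e^{-|\theta|+i\kappa\theta}$ for every $\theta$.
\end{proof}

Note that $\Pb(\kappa+\mathcal C>0)=\rho_\kappa$.

\subsection{Counting ladder points}

Let $N_0=0$, and let $N_{i+1}$ be the first $m>N_i$ with $S_m>S_{N_i}$. These are the strict ascending ladder epochs, and $H_i=S_{N_i}$ are the ladder heights. The pairs $(N_i,H_i)$ have independent, identically distributed increments. (Terms with $N_i=\infty$, if any, count as zero below.) We use the Spitzer--Baxter identity \cite[Section XVIII.3]{Fe}, valid for every random walk on the line: for $0<q,r<1$,
\begin{equation}\label{baxter}
\sum_{i\ge0}\E\bigl[q^{N_i}r^{H_i}\bigr]=\frac1{1-\E[q^{N_1}r^{H_1}]}
=\exp\Bigl(\sum_{m\ge1}\frac{q^m}m\,\E\bigl[r^{S_m};\,S_m>0\bigr]\Bigr).
\end{equation}

\begin{lemma}\label{ladder}
Let $0<\rho<\rho_\kappa$, and put $U(k)=\E\,\#\{i\ge0:N_i+H_i<k\}$. Then $U(k)\gtrsim k^\rho$ for all large $k$.
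\end{lemma}

\begin{proof}
Take $q=r=e^{-1/k}$ in \eqref{baxter}. The sequence $N_i+H_i$ is a renewal process. By restarting it at its first point in an interval $[lk,(l+1)k)$, we see that the expected number of its points in that interval is at most $U(k)$. So the left side of \eqref{baxter} is at most $\sum_{l\ge0}e^{-l}U(k)\le2U(k)$.

Fix $\rho<\rho'<\rho_\kappa$. By Lemma \ref{cauchy} there are $Q$ and $m_0$ such that
$$
\Pb(0<S_m\le Qm)\ge\rho',\qquad m\ge m_0 .
$$
Choose $\delta>0$ with $e^{-\delta(1+Q)}\rho'\ge\rho$. For $m_0\le m\le\delta k$ we then have $q^m\E[r^{S_m};S_m>0]\ge\rho$. All terms in the exponent in \eqref{baxter} are nonnegative, so
$$
2U(k)\ge\exp\Bigl(\rho\sum_{m_0\le m\le\delta k}\frac1m\Bigr)\gtrsim k^\rho .\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{hit}}

Let $k\ge4$ and $1\le x\le k$, and start the chain at $o_x$. Let $\Omega_x$ be the event that $H_i=k-x$ and $N_i\le k$ for some $i\ge0$. The ladder heights are distinct, so
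\begin{equation}\label{count}
\sum_{x=1}^k\Pb(\Omega_x)=\E\,\#\{i\ge0:H_i<k,\ N_i\le k\}\ge U(k).
\end{equation}

On $\Omega_x$ the chain reaches $o_k$ within $k$ steps, and all these steps begin at abscissas less than $k$. In particular they visit only rooms much smaller than $R_k$, which makes the discount negligible, as we now check.

Let $t_m$ be the duration of the $m$th step. It is the sum of an exit time and, possibly, the duration of an excursion. We use the inequality $1-e^{-a-a'}\le(1-e^{-a})+(1-e^{-a'})$ for $a,a'\ge0$. Condition on the past, and suppose that the $m$th step begins at an abscissa less than $k$. By Lemma \ref{exit} and \eqref{zeta}, the conditional expectation of $1-e^{-\alpha t_m}$ is at most
$$
\frac{\alpha M_{k-1}}b+\sqrt\alpha\le\frac1{2k^3}+\frac{\sqrt2}{k^3}\le\frac2{k^3}.
$$
Here we used $\alpha\le2/M_k$, $b\ge4$, $M_k=k^3M_{k-1}$ and $M_k\ge k^6$.

On $\Omega_x$ we have
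$$
1-e^{-\alpha\sigma_k}\le\sum_{m=1}^k(1-e^{-\alpha t_m})\,\chi_{\{x+S_{m-1}<k\}} .
$$
Taking expectations gives $\E_{o_x}e^{-\alpha\sigma_k}\ge\Pb(\Omega_x)-2k^{-2}$. By \eqref{count} and Lemma \ref{ladder},
$$
\sum_{x=1}^k\E_{o_x}e^{-\alpha\sigma_k}\ge U(k)-\frac2k\gtrsim k^\rho
$$
for all large $k$. This proves Proposition \ref{hit} and completes the proof of Theorem \ref{main}. \qed

\section{The Proof of Theorem \ref{upper}}

All constants in this section are absolute. Put $B=\lambda+L$, so that $\re\langle Bu,u\rangle\ge\lambda\|u\|^2$ and $\|B\|\le3$. For $\re z>0$ we have
$$
\int_0^\infty\alpha^{1/2}z(\alpha+z)^{-3}\,d\alpha=\frac\pi8\,z^{-1/2}.
$$
Therefore
$$
B^{-1/2}f=\frac8\pi\int_0^\infty u_\alpha\,\frac{d\alpha}\alpha,\qquad u_\alpha=\alpha^{3/2}B(\alpha+B)^{-3}f .
$$
Let $\psi_j(z)=z^j(1+z)^{-3}$ for $j=1,2$. By \eqref{form},
$$
\|\nabla u_\alpha\|^2\le\re\langle Bu_\alpha,u_\alpha\rangle\le\|\alpha^{-1/2}Bu_\alpha\|\,\|\alpha^{1/2}u_\alpha\|=\|\psi_2(B/\alpha)f\|\,\|\psi_1(B/\alpha)f\| .
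$$
In the right half-plane $|\psi_j(z)|\le\min(|z|,|z|^{-1})$. So Lemma \ref{square} applies, and it gives $\int_0^\infty\|\nabla u_\alpha\|^2\,d\alpha/\alpha\le49\|f\|^2$. By the Cauchy--Schwarz inequality,
$$
\int_\lambda^1\|\nabla u_\alpha\|\,\frac{d\alpha}\alpha\le7\bigl(\log(1/\lambda)\bigr)^{1/2}\|f\| .
$$

It remains to treat the two tails. For $\alpha\le\lambda$, \eqref{vn} gives $\|\psi_j(B/\alpha)\|\le\alpha/\lambda$. For $\alpha\ge1$, the bounds $\|B\|\le3$ and $\|(I+B/\alpha)^{-1}\|\le1$ give $\|\psi_j(B/\alpha)\|\le9/\alpha$. So these two ranges contribute at most $10\|f\|$ to $\int\|\nabla u_\alpha\|\,d\alpha/\alpha$. The theorem follows. \qed

\section{Concluding Remarks}

For $\kappa=1$ the measure \eqref{mu} is uniform on a generating set with eleven elements, and Theorem \ref{cayley} applies with every $\gamma<\frac14$. For $\kappa=0$ the walk is symmetric and $\rho_\kappa=\frac12$, so the argument gives no growth, as it must. Theorems \ref{cayley} and \ref{upper} together show that $\frac12$ is the best exponent in a bound for $K_{2,G}(\lambda)$ valid for all centered walks. We have not determined the exact order of $K_{2,G}(\lambda)$ for a fixed $\kappa$.

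Gluing a room at a single point introduces finitary permutations into the group, and our construction relies on this. It would be interesting to know whether $(R_2)$ can fail for a centered walk on a solvable group, or on a group of intermediate growth.

\begin{thebibliography}{99}

\bibitem{Al} G. K. Alexopoulos, \emph{Random walks on discrete groups of polynomial volume growth}, Ann. Probab. \textbf{30} (2002), 723--801.

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem{CCH} L. Chen, T. Coulhon and B. Hua, \emph{Riesz transforms for bounded Laplacians on graphs}, arXiv:1708.05476.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Transference Methods in Analysis}, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1977.

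\bibitem{D1} N. Dungey, \emph{Riesz transforms on a discrete group of polynomial growth}, Bull. London Math. Soc. \textbf{36} (2004), 833--840.

\bibitem{D2} N. Dungey, \emph{Properties of centered random walks on locally compact groups and Lie groups}, Rev. Mat. Iberoam. \textbf{23} (2007), 587--634.

\bibitem{D3} N. Dungey, \emph{A Littlewood--Paley--Stein estimate on graphs and groups}, Studia Math. \textbf{189} (2008), 113--129.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{HS} W. Hebisch and L. Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. \textbf{21} (1993), 673--709.

\bibitem{He} C. Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

\bibitem{Ho} C. H. Houghton, \emph{The first cohomology of a group with permutation module coefficients}, Arch. Math. (Basel) \textbf{31} (1978), 254--258.

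\bibitem{Ka} T. Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961), 246--274.

\bibitem{MWZ} S.-C. Mao, Y. Wang and Y. Zhang, \emph{A $p=2$ dichotomy for uniform Riesz transform bounds on stratified Lie groups}, arXiv:2608.20267.

\bibitem{Ma} P. Mathieu, \emph{Carne--Varopoulos bounds for centered random walks}, Ann. Probab. \textbf{34} (2006), 987--1011.

\bibitem{Mc1} A. McIntosh, \emph{On the comparability of $A^{1/2}$ and $A^{*1/2}$}, Proc. Amer. Math. Soc. \textbf{32} (1972), 430--434.

\bibitem{Mc2} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem{Ne} B. H. Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

\bibitem{vN} J. von Neumann, \emph{Eine Spektraltheorie f\"ur allgemeine Operatoren eines unit\"aren Raumes}, Math. Nachr. \textbf{4} (1951), 258--281.

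\bibitem{Sp} F. Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc. \textbf{87} (1958), 187--197.

\end{thebibliography}

\end{document}
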